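\documentclass[runningheads]{llncs}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}

\def\NLKC{Non-Linear Knapsack-Cover}
\def\NLUFP{Non-Linear UFP-Cover}
\newcommand{\val}{\operatorname{val}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Primal-Dual Proof for Approximating Non-Linear Covering Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Non-Linear Covering Problems}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a non-linear covering problem each item is bought at a height of our
choice, and its price is an arbitrary non-decreasing function of that height.
Fielbaum, Morales and Verschae approximated the Knapsack-Cover version within a
factor of $2$, and the Unsplittable Flow-Cover version on a line within a
factor of $4$, losing an extra $\varepsilon$ when prices come from an oracle.
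They cut items into unit segments and analyze a water-filling process on them.

We give a short proof of these results, against the same linear relaxation. We
keep items whole and allow the residual prices to become non-monotone. One
recursive algorithm with four steps then handles both problems and both input
models, and its analysis is one induction and one counting argument. The same
inequalities also give a brief analysis of the original water-filling
algorithms.
\end{abstract}

\section{Introduction}

The natural linear relaxation of a capacitated covering problem can be
arbitrarily weak, since a small fraction of a very large item may satisfy a
demand. The \emph{knapsack-cover inequalities} of Carr et al.~\cite{carr}
repair this by crediting no item with more than the demand that is still open.
For items that are either bought or not, they lead to short primal-dual
proofs. This note shows that equally short proofs exist when items can be
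bought in part, at non-linear prices.

An instance of \emph{\NLUFP{}} has points $1,\dots,k$ with demands
$D_t\in\mathbb{N}$, and a set $N$ of $n$ items. Item $i$ comes with an interval
$I_i$ of points and a non-decreasing cost function
$f_i:\{0,\dots,m\}\to\mathbb{Q}_{\ge0}\cup\{\infty\}$. Write
$N_t=\{i: t\in I_i\}$. The task is to pick integer \emph{heights} $x_i$ with
$\sum_{i\in N_t}x_i\ge D_t$ for every $t$, minimizing $\sum_i f_i(x_i)$. The
case $k=1$ is \emph{\NLKC{}}. In the \emph{list model} all values $f_i(h)$ are
part of the input. In the \emph{oracle model} they are obtained by queries,
and $m$ may be exponentially large.

Both problems are due to Fielbaum, Morales and Verschae~\cite{fmv}. Their main
theorem is a primal-dual $2$-approximation for \NLKC{} in the list model. They
extend it to a $4$-approximation for \NLUFP{}, and to ratios $2+\varepsilon$
and $4+\varepsilon$ in the oracle model. These guarantees are measured against
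a relaxation built from generalized knapsack-cover inequalities. We prove all
four, against the same relaxation and without using any result of~\cite{fmv}.

\medskip
\noindent\emph{Motivation.} The applications described in~\cite{fmv} are the
commitment of power plants and the sizing of bus lines. Costs there mix fixed
charges with convex and concave stretches, so no shape can be assumed. Our
question is whether this generality needs any machinery beyond that of the
classical problems. It turns out that it does not.

\medskip
\noindent\emph{Related Work.} The local-ratio method goes back to Bar-Yehuda
and Even~\cite{bye}, and its equivalence with the primal-dual schema is due to
Bar-Yehuda and Rawitz~\cite{byr}. Bar-Noy et al.~\cite{barnoy} used it to
approximate classical UFP-cover within a factor of $4$. Carnes and
Shmoys~\cite{carnes} gave a primal-dual $2$-approximation for Knapsack-Cover,
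including the case of a fixed charge followed by a linear cost. The counting
arguments in our Lemmas~\ref{lm:two} and~\ref{lm:four} come from these two
papers.

Closest to our proof is the work of Cheung, Mestre, Shmoys and
Verschae~\cite{cheung} on single-machine scheduling with general costs. They
use one variable for each possible completion time of a job, and the
local-ratio form of their algorithm raises a due date, recurses, and then tries
to undo the raise. Our recursion is modelled on theirs. In their problem an
item has a fixed height and a variable length, while here it is the other way
round.

General frameworks give weaker bounds here. Those of McCormick et
al.~\cite{mccormick} and of Koufogiannakis and Young~\cite{ky} have ratios that
grow with the number of items. Splitting each cost function where it doubles,
as Bansal and Pruhs~\cite{bansal} do, costs an additional constant factor.

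\medskip
\noindent\emph{Our Contribution.} The proof in~\cite{fmv} has a variable for
each unit segment of an item, so a segment may be taken only after all those
below it. To express this linearly, each knapsack-cover inequality is replaced
by exponentially many, indexed by set partitions. The dual becomes a system of
buckets that spill into each other. On the line, segments are further grouped
into blocks that are deleted in a prescribed order, and in the oracle model the
process has to be simulated on exponentially many buckets.

We use a variable for each \emph{height} instead. There are then no precedence
constraints, and a dual step just subtracts a truncated linear function from
the costs. The resulting costs need not be monotone, but the proof never needs
them to be: it uses only that they are non-negative and vanish at the heights
already reached. Partitions, buckets and blocks all disappear. Since any set of
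heights can be offered to the algorithm, the oracle model only requires
choosing a small one. The contribution is this change of variables and the
proof it allows; the remaining ingredients are classical.

Sections~\ref{sec:kc}--\ref{sec:oracle} contain the whole proof.
Section~\ref{sec:water}, which is not needed for it, recovers the guarantees
for the particular algorithms of~\cite{fmv}.

\section{Knapsack-Cover Inequalities on Heights and \NLKC{}}\label{sec:kc}

We set up notation for any number of points, so that nothing has to be repeated
for the line. Assume that a solution of finite cost exists. Assume also that
$f_i(0)=0$, because subtracting a constant that every solution pays only makes
the guarantee harder to meet.

Each item has a \emph{menu} $H_i$ of heights of finite cost, with $0\in H_i$.
A menu is \emph{full} if it contains all such heights, and in the list model we
use full menus. A \emph{cover} is a vector $x\in\prod_i H_i$ that meets all
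demands. A \emph{table} $c$ consists of rationals $c_i(h)\ge0$, for $i\in N$
and $h\in H_i$, with $c_i(0)=0$. Tables need not be monotone in $h$. We compare
them entry by entry and write $c(x)=\sum_i c_i(x_i)$.

\subsection{Knapsack-Cover Inequalities for Menus}

Let $r^+=\max\{r,0\}$. For $a\in\{0,\dots,m\}^N$ and a point $t$, define the
residual demand $D_t(a)$ and the table $w^{at}$ by
\[
 D_t(a)=\Bigl(D_t-\sum_{i\in N_t}a_i\Bigr)^{+},\qquad
 w^{at}_i(h)=\begin{cases}
   \min\{(h-a_i)^+,\,D_t(a)\} & \text{if } i\in N_t,\\
   0 & \text{otherwise.}
 \end{cases}
\]

\begin{lemma}\label{lm:valid}
Every cover $y$ satisfies $w^{at}(y)\ge D_t(a)$ for all $a$ and $t$.
\end{lemma}
\begin{proof}
This is clear if $D_t(a)=0$ or if some term $w^{at}_i(y_i)$ equals $D_t(a)$.
Otherwise no term is truncated, and
$w^{at}(y)\ge\sum_{i\in N_t}(y_i-a_i)\ge D_t(a)$.\qed
\end{proof}

Let $p_{ih}$ indicate that item $i$ gets height $h$. By Lemma~\ref{lm:valid},
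the first program below is a relaxation of the problem. The second is its dual.
\begin{align*}
\text{[P]:}\quad &\min\Bigl\{\sum_{i,h}f_i(h)\,p_{ih}\;:\;
   \sum_{i,h}w^{at}_i(h)\,p_{ih}\ge D_t(a)\text{ for all }a,t,\;\; p\ge0\Bigr\},\\
\text{[D]:}\quad &\max\Bigl\{\val(v):=\sum_{a,t}D_t(a)\,v_{at}\;:\;
   \sum_{a,t}v_{at}\,w^{at}\le f,\;\; v\ge0\Bigr\}.
\end{align*}
Let $\LP$ be the value of [P] with full menus, and let $\OPT$ be the optimal
cost. With full menus, every feasible $v$ has $\val(v)\le\LP\le\OPT$.

\medskip
\noindent\textbf{Remark.} $\LP$ is also the value of the relaxation used
in~\cite{fmv}. That program has a variable $z_{ij}\ge0$ of cost
$g_{ij}=f_i(j)-f_i(j-1)$ for each segment $j\ge1$, where segments with
$f_i(j)=\infty$ can be dropped. Its constraints are
\[
 \sum_{i\in N_t}\ \sum_{a_i<j\le a_i+D_t(a)}\min\{z_{i1},\dots,z_{ij}\}\ \ge\ D_t(a)
 \qquad\text{for all }a,t.
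\]
As $g\ge0$, we may replace $z_{ij}$ by $\min\{z_{i1},\dots,z_{ij}\}$, and so
assume that $z_{ij}$ is non-increasing in $j$. These are exactly the vectors
$z_{ij}=\sum_{h\ge j}p_{ih}$ with $p\ge0$. The substitution turns the program
into [P], because $\sum_{j\le h}g_{ij}=f_i(h)$ and, for $i\in N_t$, exactly
$w^{at}_i(h)$ indices $j\le h$ satisfy $a_i<j\le a_i+D_t(a)$.

\subsection{A 2-approximate Primal-Dual Algorithm}

\noindent\textbf{Algorithm description.} Algorithm~\ref{alg:cover} is called
with $c=f$. It gives every item its largest free height. If some demand is
still open, it subtracts from the costs as much as possible of the table
$w^{at}$ for the largest residual demand, and recurses. On the way back it
lowers items to their free heights wherever it can.

\begin{algorithm}[ht]
\caption{$\textsc{Cover}(c)$, which returns a cover $x$ and a dual solution $v$.}
\label{alg:cover}
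\begin{algorithmic}[1]
\State Let $a_i=\max\{h\in H_i: c_i(h)=0\}$ for all $i$. If $a$ is a cover,
       \textbf{return} $(a,0)$.\label{ln:free}
\State Choose $t$ maximizing $D_t(a)$, and let
       $\lambda=\min\{c_i(h)/w^{at}_i(h): w^{at}_i(h)>0\}$.\label{ln:lambda}
\State Let $(x,v)=\textsc{Cover}(c-\lambda w^{at})$, and add $\lambda$ to
       $v_{at}$.\label{ln:rec}
\State For each item $i$ in turn, reset $x_i$ to $a_i$ if $x$ remains a cover.
       \textbf{return} $(x,v)$.\label{ln:reset}
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Analysis.} Let $a\in\prod_iH_i$, and let $x\ge a$ be a cover.
Call item $\ell$ \emph{needed} if resetting $x_\ell$ to $a_\ell$ violates the
demand at some point $s$, and call $s$ a \emph{witness} of $\ell$. Then
$s\in I_\ell$, and subtracting $\sum_{i\in N_s}a_i$ from both sides of the
violated constraint gives
\begin{equation}\label{eq:witness}
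 \sum_{i\in N_s\setminus\{\ell\}}(x_i-a_i)\ <\ D_s(a).
\end{equation}
We say that $x$ is \emph{$a$-minimal} if every item with $x_i>a_i$ is needed.
The approximation ratio will be any $\rho$ for which
\begin{equation}\label{eq:slack}
 w^{at}(x)\le\rho\,D_t(a)\quad
 \text{whenever $x$ is an $a$-minimal cover and $t$ maximizes $D_t(a)$.}
\end{equation}

\begin{lemma}\label{lm:two}
If $k=1$, then \eqref{eq:slack} holds with $\rho=2$.
\end{lemma}

We first derive the guarantee from \eqref{eq:slack}, for any number of points.

\begin{proposition}\label{prop:main}
Suppose that the menus admit a cover and that \eqref{eq:slack} holds. For every
table $c$, the call $\textsc{Cover}(c)$ returns a cover $x$ and a vector
$v\ge0$ with
\[
 \sum_{b,s}v_{bs}\,w^{bs}\le c \qquad\text{and}\qquad c(x)\le\rho\val(v).
\]
Moreover $x\ge a$, where $a$ is the vector of Line~\ref{ln:free}. The running
time is polynomial in the size of $c$, the menus, the intervals and the demands.
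\end{proposition}
\begin{proof}
We use induction on the number of positive entries of $c$. If $a$ is a cover,
then $c(a)=0$ and we are done. Otherwise $D_t(a)>0$, so $w=w^{at}$ has a
positive entry by Lemma~\ref{lm:valid}, and $\lambda$ is well defined. The
table $c'=c-\lambda w$ satisfies $0\le c'\le c$. An entry attaining the minimum
in Line~\ref{ln:lambda} has $h>a_i$, so it is positive in $c$ and zero in $c'$.
Hence induction applies to the pair $(x',v')$ returned for $c'$.

Since $c'_i(a_i)=0$, the largest free heights of $c'$ are at least $a$, and so
$x'\ge a$. Line~\ref{ln:reset} therefore only lowers heights. A needed item
stays needed when others are lowered, so the output $x$ is an $a$-minimal
cover. Each reset moves an item to a zero of $c'$, so $c'(x)\le c'(x')$. By
induction and \eqref{eq:slack},
\[
 c(x)=c'(x)+\lambda w(x)\le\rho\val(v')+\lambda\rho\,D_t(a)=\rho\val(v).
\]
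Also $\sum_{b,s}v_{bs}w^{bs}\le c'+\lambda w=c$.

The recursion has depth at most $\sum_i|H_i|$, and each level adds one non-zero
entry to $v$. Costs never increase, and each level multiplies their common
denominator by an integer $w_i(h)\le\max_tD_t$. All numbers thus keep
polynomial size.\qed
\end{proof}

Taking $c=f$ and using Lemma~\ref{lm:two} and weak duality gives the main
theorem.

\begin{theorem}\label{thm:kc}
For \NLKC{} in the list model, Algorithm~\ref{alg:cover} finds in polynomial
time a cover of cost at most $2\,\LP\le2\,\OPT$.
\end{theorem}

\begin{proof}[of Lemma~\ref{lm:two}]
If $x=a$, then $w^{at}(x)=0$. Otherwise some item $\ell$ is needed, and its
witness is the only point $t$. Item $\ell$ contributes at most $D_t(a)$ to
$w^{at}(x)$ by truncation. The other items together contribute less than
$D_t(a)$ by \eqref{eq:witness}.\qed
\end{proof}

\noindent\textbf{Remark.} Suppose that an item has costs $(0,10,10)$ at heights
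$0,1,2$, and that we subtract $5\cdot(0,1,2)$. We are left with $(0,5,0)$, so
height $2$ is free although height $1$ is not. The water-filling algorithm
avoids such tables by passing the surplus of the second segment down to the
first. Accepting them is what removes the bookkeeping.

\section{Unsplittable Flow-Cover on the Line}\label{sec:ufp}

The algorithm stays the same. We only have to apply the argument of
Lemma~\ref{lm:two} once on each side of $t$, as in~\cite{barnoy,cheung}.

\begin{lemma}\label{lm:four}
For every $k$, condition \eqref{eq:slack} holds with $\rho=4$.
\end{lemma}
\begin{proof}
Only items $i\in N_t$ with $x_i>a_i$ contribute to $w^{at}(x)$. Fix a witness
$s_i$ for each of them, and split them into two groups according to whether
$s_i\le t$ or $s_i>t$. Let $G$ be a non-empty group, and let $\ell\in G$ have
the witness $s=s_\ell$ nearest to $t$. For every $i\in G$, the interval $I_i$
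contains $s_i$ and $t$, and hence contains $s$. Thus $G\subseteq N_s$. By
\eqref{eq:witness} and the choice of $t$,
\[
 \sum_{i\in G}w^{at}_i(x_i)\ \le\ D_t(a)+\sum_{i\in N_s\setminus\{\ell\}}(x_i-a_i)
 \ \le\ D_t(a)+D_s(a)\ \le\ 2D_t(a).
\]
Adding over the two groups proves the lemma.\qed
\end{proof}

Proposition~\ref{prop:main} now yields the following.

\begin{theorem}\label{thm:ufp}
For \NLUFP{} in the list model, Algorithm~\ref{alg:cover} finds in polynomial
time a cover of cost at most $4\,\LP\le4\,\OPT$.
\end{theorem}

\section{Cost Functions Given by an Oracle}\label{sec:oracle}

In the oracle model we shorten the menus by the usual geometric rounding, which
is also used in~\cite{cheung,fmv}. As in~\cite{fmv}, the finite values of the
$f_i$ have polynomially many bits. So there is a polynomially bounded $L$ such
that the positive ones lie in $[2^{-L},2^L]$.

\begin{lemma}\label{lm:menu}
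Let $1/\delta$ be a positive integer. In time polynomial in $L$, $\log m$ and
$1/\delta$, we can find a menu $H_i$ such that for every height $h$ of finite
cost, some $h'\in H_i$ has $h'\ge h$ and $f_i(h')\le(1+\delta)f_i(h)$.
\end{lemma}
\begin{proof}
Consider the budgets $0$ and $2^{-L}(1+\delta)^r$ for $0\le r\le 2L/\delta$.
The last one is at least $2^L$. Let $H_i$ consist of $0$ and, for each budget,
the largest height it can pay for, found by binary search. Given $h$, the
smallest budget that is at least $f_i(h)$ is at most $(1+\delta)f_i(h)$. Take
$h'$ to be its height.\qed
\end{proof}

\begin{theorem}\label{thm:oracle}
Let $\rho=2$ for \NLKC{} and $\rho=4$ for \NLUFP{}. In the oracle model, a
cover of cost at most $(\rho+\varepsilon)\,\LP$ can be found in time polynomial
in the input size and $1/\varepsilon$.
\end{theorem}
\begin{proof}
Use the menus of Lemma~\ref{lm:menu} with $1/\delta=\lceil4/\varepsilon\rceil$.
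Rounding up an optimal solution shows that they admit a cover. Let
$(x,v)=\textsc{Cover}(f)$. Each $w^{at}_i$ is non-decreasing, so every height
$h$ of finite cost satisfies
\[
 \sum_{a,t}v_{at}\,w^{at}_i(h)\le\sum_{a,t}v_{at}\,w^{at}_i(h')
 \le f_i(h')\le(1+\delta)f_i(h).
\]
Hence $v/(1+\delta)$ is feasible for [D] with full menus, and
$f(x)\le\rho\val(v)\le\rho(1+\delta)\LP\le(\rho+\varepsilon)\LP$.\qed
\end{proof}

\noindent\textbf{Remark.} If we compare with $\OPT$ rather than $\LP$, the
standard device of guessing the most expensive item removes the $\varepsilon$.
Take $\delta=1/(\rho n)$. For each item $\ell$ and each $h\in H_\ell$, run the
algorithm on the table $c$ obtained from $f$ by setting the entry $(\ell,h)$ to
zero, and keep the output that is cheapest under $f$. Let $y$ be a cover from
the menus with $f(y)\le(1+\delta)\OPT$. Consider the run in which $\ell$ is the
most expensive item of $y$ and $h=y_\ell$. Proposition~\ref{prop:main} and
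Lemma~\ref{lm:valid} give $c(x)\le\rho\,c(y)$, so
\[
 f(x)\le\rho\bigl(f(y)-f_\ell(h)\bigr)+f_\ell(h)
 \le(\rho-1/n)\,f(y)\le\rho\,\OPT.
\]

\section{The Water-Filling Algorithms Revisited}\label{sec:water}

The theorems of~\cite{fmv} are stated for two specific algorithms, so we show
that our inequalities analyze these as well. They give item $i$ buckets
$B_{i1},\dots,B_{im}$ of capacities $g_{ij}$, which are infinite where
$f_i(j)=\infty$. Starting from $a=0$, they raise one coordinate of $a$ at a
time until $a$ is a cover. We need only the following features of their
definition.
\begin{enumerate}
\item[(a)] Each iteration picks a point $t$ maximizing $D_t(a)$. For some time,
  it pours water at unit rate into every $B_{ij}$ with $i\in N_t$ and
  $a_i<j\le a_i+D_t(a)$.
\item[(b)] Water reaching a full bucket overflows into the next lower bucket of
  the same item. No water is lost.
\item[(c)] When $a_i$ is raised to $q$, the buckets $B_{i1},\dots,B_{iq}$ are
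  full and $B_{i,q+1}$, if it exists, has not overflowed. The new segments form
  a \emph{block}.
\end{enumerate}
For \NLKC{} the output $x$ is the final $a$. For \NLUFP{} the blocks are then
examined from last to first. A block is deleted if it is the highest remaining
block of its item and a cover is left without it.

\begin{theorem}\label{thm:water}
The water-filling algorithms return covers of cost at most $2\,\LP$ for \NLKC{}
and at most $4\,\LP$ for \NLUFP{}.
\end{theorem}
\begin{proof}
Let $v_{at}$ be the total time spent pouring with the pair $(a,t)$. By (a), the
amount poured directly into $B_{i1},\dots,B_{ih}$ is
$\sum_{a,t}v_{at}w^{at}_i(h)$. By (b) it stays in these buckets, whose total
capacity is $f_i(h)$, so $v$ is feasible for [D]. By (c), the constraint
$(i,q)$ of [D] is tight from the moment $a_i$ is raised to $q$. Each $x_i$ is
zero or such a $q$, so $f(x)=\sum_{a,t}v_{at}w^{at}(x)$. It remains to show
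that $w^{at}(x)\le\rho D_t(a)$ for the pair $(a,t)$ of each iteration.

For \NLKC{}, the item raised last is needed with respect to $a$, and the proof
of Lemma~\ref{lm:two} uses only one needed item. For \NLUFP{}, let $y$ be the
cover held once all blocks created in this or later iterations have been
examined. Then $y\ge a$ and $y\ge x$. If $y_i>a_i$, the highest block of item
$i$ in $y$ was already highest when it was examined, and it could not be
deleted from a cover at least as large as $y$. So $y$ is $a$-minimal, and
$w^{at}(x)\le w^{at}(y)\le4D_t(a)$ by Lemma~\ref{lm:four}.\qed
\end{proof}

\end{document}
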